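\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathrm{Spin}(7)}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Vv}{\mathcal V}
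\newcommand{\mm}{\mathfrak m}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Spinors and $\Sp$-dDT connections]
{Deformation theory of $\Sp$-dDT connections via Clifford multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\Sp$-dDT connection is a solution of a nonlinear version of the $\Sp$-instanton equation on a Hermitian line bundle. Kawai and Yamamoto proved a theorem on the smoothness, dimension, generic smoothness and orientation of an open part of the moduli space of these connections. Their proof rests on a case-by-case solution of the pointwise equation and on long computations in components.

We give a short proof of the whole theorem. (1) The pointwise algebra follows from three elementary properties of Clifford multiplication by the exponential of the curvature. (2) Transversality follows from the surjectivity of the symbol. (3) An existence hypothesis in the statement on generic $\Sp$-structures is removed.
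\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lee and Leung \cite{LL} proposed deformed Donaldson--Thomas (dDT) connections as the mirrors of Cayley cycles. We work with the form of the equations due to Kawai and Yamamoto \cite{KYFM}.

\begin{definition}
Let $X^8$ be a manifold with a $\Sp$-structure $\Phi$, and let $\n$ be a Hermitian connection on a Hermitian line bundle $L\to X$. We call $F=-\ii F_\n\in\Om^2$ its \emph{real curvature}. The connection $\n$ is a \emph{$\Sp$-dDT connection} if
\begin{equation}\label{eq:dDT}
f(F):=\pi^2_7\Big(F-\frac16*F^3\Big)=0
\qquad\text{and}\qquad \pi^4_7(F^2)=0 .
\end{equation}
Here $\pi^k_\ell:\Om^k\to\Om^k_\ell$ is the projection onto the irreducible summand of rank $\ell$, and powers of $F$ are exterior powers.
\end{definition}

\subsection*{Motivation}
The deformation theory of \eqref{eq:dDT} was developed in \cite{KY} under the condition $*F^4/24\ne1$, which is always understood to hold at every point. The analysis there is standard, and the difficulty is algebraic. The solutions of $f(F)=0$ are sorted into ten families, and the linearization is then computed in components, with a check by computer \cite[Appendix A]{KY}. Generic smoothness needs in addition the variation of the Hodge star, its decomposition under $\Sp$, and a further computation in components. The purpose of this paper is to show that none of these computations is needed.

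\subsection*{Main results}
Let $X$ be compact and connected. Let $\Bb$ be the space of Hermitian connections on $L$ modulo unitary gauge transformations. For a $\Sp$-structure $\Psi$, let $\Mm'_\Psi\subset\Bb$ be the set of classes of $\Sp$-dDT connections for $\Psi$ with $*_\Psi F^4/24\neq1$. Set $\Mm'=\Mm'_\Phi$. Both $\Bb$ and the space of $\Sp$-structures carry the $C^\infty$ topology.

Let $\Hh^2_7\subset\Om^2_7$ be the subspace of harmonic forms, and let $\Vv$ be its $L^2$ orthogonal complement in $\Om^2_7$. The derivative of $f$ at $F$ is
\[
T_F(\beta)=\pi^2_7\Big(\beta-\frac12*(F^2\wedge\beta)\Big).
\]
Up to a factor $\ii$, the deformation complex of \cite{KY} at $[\n]\in\Mm'$ is
\begin{equation}\tag{$\#_\n$}
0\longrightarrow\Om^0\xrightarrow{\ d\ }\Om^1\xrightarrow{\ T_F\circ d\ }\Vv\longrightarrow0 ;
\end{equation}
see Lemma \ref{lem:cpx}. We also set $D=(\pi^2_7\circ d,d^*):\Om^1\to\Vv\oplus\Om^0$.

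\begin{theorem}[Theorems \ref{thm:local}, \ref{thm:generic} and \ref{thm:ori}]\label{thm:main}
Let $X^8$ be a compact connected manifold with a $\Sp$-structure $\Phi$ and a Hermitian line bundle $L$.
\begin{enumerate}
\item If $[\n]\in\Mm'$ and $H^2(\#_\n)=0$, then near $[\n]$ the space $\Mm'$ is a smooth manifold of dimension $1+\ind D$. For torsion-free $\Phi$ this number is the first Betti number $b^1$.
\item Let $[\n]\in\Mm'$, and assume either that
\begin{enumerate}
\item $F_\n\ne0$ on a dense subset of $X$, or that
\item $\n$ is flat and $\Phi$ is torsion-free.
\end{enumerate}
Then there are open neighborhoods $\Nn$ of $[\n]$ and $\Uu$ of $\Phi$, and a dense $G_\delta$ subset $\Rr\subset\Uu$, such that $\Mm'_\Psi\cap\Nn$ is a finite dimensional smooth manifold, possibly empty, for all $\Psi\in\Rr$. In case {\rm(b)} one can take $\Rr=\Uu$.
\item If $H^2(\#_\n)=0$ for all $[\n]\in\Mm'$, then $\Mm'$ is a manifold, and an orientation of $\det D$ induces a canonical orientation of $\Mm'$.
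\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{KY} with two small improvements in (2). We do not assume that $\Mm'_\Psi\neq\emptyset$ for all $\Psi$ near $\Phi$, and in case (b) no genericity is required. No result of \cite{KY} is used. We quote only textbook facts on $\Sp$, spinors and elliptic operators.

\subsection*{Ideas used in the proof}
Let $\psi$ be a unit spinor fixed by $\Sp$, and let $E$ be Clifford multiplication by $e^F=\sum_k F^k/k!$. The equation $f(F)=0$ says that $E\psi=E^t\psi$. The operator $E$ is a multiple of an orthogonal map, and the condition $*F^4/24\neq1$ prevents it from having two distinct real eigenvalues. So $E\psi=\lambda\psi$ with $\lambda+E$ invertible. One differentiation then gives
\[
2\,T_F\big((I+F^\sharp)^*\beta\big)\cdot\psi=(\lambda+E^t)(\beta\cdot\psi),
\]
from which ellipticity can be read off.

For transversality we keep $\Phi$ fixed and move $F$ by automorphisms of $TX$. At a point where $F\ne0$, the resulting variations of $F$ include all 2-forms divisible by a certain nonzero covector $\xi$. The map $T_F$ is already onto on these, because this restriction is the symbol of $T_F\circ d$ at $\xi$.

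Several ingredients come from earlier work. That $e^F$ is a multiple of an element of the spin group is classical; see Lounesto \cite{Lou}. The idea of writing nonlinear instanton equations by letting this element act on a spinor is taken from the study of D-branes by Mari\~no, Minasian, Moore and Strominger \cite{MMMS}, who build on \cite{BKOP}. The equality $|E\psi|^2=\det(I+F^\sharp)$ corresponds to the mirror Cayley equality of \cite{KYvol}. Moving the curvature instead of the structure is a device of Freed and Uhlenbeck \cite[Chapter 3]{FU}, and transversality for $\Sp$-instantons was studied by Mu\~noz and Shahbazi \cite{MS}. The statement of Theorem \ref{thm:pt}, the complex $(\#_\n)$, and the scheme by which we deduce (1) and (3) from them are those of \cite{KY}. What is new here, to our knowledge, is the proof of Theorem \ref{thm:pt} and the treatment of (2).

\subsection*{Organization of this paper}
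Section \ref{sec:basic} fixes conventions. Section \ref{sec:pt} contains the pointwise algebra of the equation. Section \ref{sec:def} proves Theorem \ref{thm:main}.

\section{Basics on $\Sp$-geometry and spinors}\label{sec:basic}

The facts stated without proof in this section can be found in \cite[Section 10.5]{Joyce} and \cite[Chapter I and Section IV.10]{LM}.

\subsection{$\Sp$-geometry}
Write $\Lambda^k=\Lambda^k(\R^8)^*$, and let $e^0,\dots,e^7$ be the standard basis of $\Lambda^1$. The group $\Sp\subset\mathrm{SO}(8)$ is the stabilizer in $\mathrm{GL}(8,\R)$ of
\begin{align*}
\Phi={}&e^{0123}+e^{0145}+e^{0167}+e^{0246}-e^{0257}-e^{0347}-e^{0356}\\
&+e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
A $\Sp$-structure on $X$ is a 4-form with this pointwise model. It determines a metric, and it is \emph{torsion-free} if it is parallel. There are irreducible decompositions
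\[
\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21},\qquad
\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}\oplus\Lambda^4_{35},
\]
where $\Lambda^2_{21}=\mathfrak{spin}(7)$ and $4\pi^2_7\beta=\beta+*(\Phi\wedge\beta)$. Pairing the last formula with $\beta$ gives
\begin{equation}\label{eq:norm}
4|\pi^2_7\beta|^2=|\beta|^2+*(\beta\wedge\beta\wedge\Phi).
\end{equation}

\begin{lemma}\label{lem:symbol}
\begin{enumerate}
\item For $0\neq\xi\in\Lambda^1$, the map $\Lambda^1\to\Lambda^2_7$, $a\mapsto\pi^2_7(\xi\wedge a)$, has kernel $\R\xi$ and is onto.
\item If $X$ is compact and $\Phi$ is torsion-free, then $2\|\pi^2_7da\|_{L^2}=\|da\|_{L^2}$ for all $a\in\Om^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last term of \eqref{eq:norm} vanishes for $\beta=\xi\wedge a$. This gives the kernel in (1), and surjectivity follows by counting dimensions. For $\beta=da$ the same term integrates to zero, since $d\Phi=0$.
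\end{proof}

\subsection{Spinors}
We identify the Clifford algebra with the exterior algebra, so that
\begin{equation}\label{eq:cliff}
u\cdot\omega=u\wedge\omega-i(u^\sharp)\omega\qquad(u\in\Lambda^1).
\end{equation}
It acts on the sum $S^+\oplus S^-$ of two 8-dimensional Euclidean spaces. Covectors act skew-symmetrically and exchange $S^+$ and $S^-$, and $\vol$ acts on $S^\pm$ as $\pm1$. Consequently, forms of degree $0,4,8$ act symmetrically, and forms of degree $2,6$ act skew-symmetrically. For $\beta\in\Lambda^2$ we have $\beta\cdot\vol=-*\beta$, as one sees on monomials. Hence
\begin{equation}\label{eq:star}
\omega\cdot s=-(*\omega)\cdot s\qquad(\omega\in\Lambda^6,\ s\in S^+).
\end{equation}

The lift of $\Sp$ to $\mathrm{Spin}(8)$ is the stabilizer of a unit spinor $\psi\in S^+$. In terms of Lie algebras,
\begin{equation}\label{eq:stab}
\{\beta\in\Lambda^2\mid\beta\cdot\psi=0\}=\Lambda^2_{21}.
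\end{equation}
(To confirm the chirality, note that $e^{01},e^{23},e^{45},e^{67}$ have the same image under $\pi^2_7$. They are thus commuting complex structures that agree on $\psi$, so their product $\vol$ fixes $\psi$.)

\begin{lemma}\label{lem:spin}
\begin{enumerate}
\item Acting on $\psi$ gives isomorphisms $\Lambda^1\to S^-$ and $\Lambda^2_7\to\psi^\perp\subset S^+$. For $\beta\in\Lambda^2$ and $\gamma\in\Lambda^2_7$ we have $\la\beta\cdot\psi,\gamma\cdot\psi\ra=4\la\beta,\gamma\ra$.
\item A $4$-form $\omega$ satisfies $\omega\cdot\psi\in\R\psi$ if and only if $\pi^4_7\omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maps are injective by $|a\cdot\psi|=|a|$ and \eqref{eq:stab}, and the dimensions agree. By \eqref{eq:stab} and Schur's lemma the formula holds up to a constant, which is fixed by $|e^{01}\cdot\psi|^2=1=4|\pi^2_7e^{01}|^2$.

(2) The operators $e^{0123}$ and $e^{0124}$ are invertible and anticommute, so they have no common eigenvector. Therefore the equivariant map $\Lambda^4\to S^+/\R\psi\cong\Lambda^2_7$, $\omega\mapsto[\omega\cdot\psi]$, is not zero. By Schur's lemma its kernel is $\ker\pi^4_7$.
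\end{proof}

\section{Pointwise properties of $\Sp$-dDT connections}\label{sec:pt}

Fix $F\in\Lambda^2$, and define $F^\sharp\in\End(\R^8)$ by $\la F^\sharp x,y\ra=F(x,y)$. Since $F^\sharp$ is skew-symmetric, $\sigma_F=(I+F^\sharp)^*$ is an automorphism of the exterior algebra. On covectors, $\sigma_Fu=u-i(u^\sharp)F$. Let $E=E_F\in\End(S^+)$ be Clifford multiplication by
\[
e^F=1+F+\frac{F^2}2+\frac{F^3}6+\frac{F^4}{24},
\]
and let $E^t$ be its transpose.

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item We have
\[
\frac{E-E^t}2\,\psi=f(F)\cdot\psi,\qquad
\frac{E+E^t}2\,\psi=\Big(1+\frac{*F^4}{24}\Big)\psi+\frac{F^2}2\cdot\psi .
\]
\item We have $EE^t=\rho^2$ for some number $\rho>0$. If both $\rho$ and $-\rho$ are eigenvalues of $E$, then $*F^4/24=1$.
\item For $\beta\in\Lambda^2$, we have $\sigma_F\beta\wedge e^F=(\beta+\la F,\beta\ra)\cdot e^F$.
\end{enumerate}
\end{lemma}

\begin{proof}
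(1) The skew-symmetric part of $E$ is multiplication by $F+F^3/6$, or equivalently by $F-*F^3/6$ in view of \eqref{eq:star}. Now apply \eqref{eq:stab}. The other three terms of $e^F$ give the symmetric part.

(2) In a suitable oriented orthonormal basis $u^1,\dots,u^8$ of $\Lambda^1$, which need not be adapted to $\Phi$, we have $F=\sum_{j=1}^4c_jJ_j$ with $c_j\in\R$ and $J_j=u^{2j-1}\wedge u^{2j}$. The $J_j$ act on $S^+$ as commuting skew-symmetric complex structures with $J_1J_2J_3J_4=1$, and
\[
E=\prod_j(1+c_jJ_j),\qquad EE^t=\prod_j(1+c_j^2)=:\rho^2 .
\]
Diagonalizing the $J_j$ simultaneously over $\mathbb C$, we see that every eigenvalue of $E$ has the form $\prod_j(1+\ii s_jc_j)$, where $s\in\{\pm1\}^4$ and $s_1s_2s_3s_4=1$.

Suppose that $s$ gives $\rho$ and $s'$ gives $-\rho$. As $-s$ gives $\bar\rho=\rho$, we have $s'\ne\pm s$. So $s$ and $s'$ differ in exactly two places, say the last two. Put
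\[
z=(1+\ii s_1c_1)(1+\ii s_2c_2),\qquad w=(1+\ii s_3c_3)(1+\ii s_4c_4).
\]
Then $zw=\rho$ and $z\bar w=-\rho$. Hence $w$ is purely imaginary, and so is $z=\rho/w$. This means that $s_1s_2c_1c_2=s_3s_4c_3c_4=1$, and therefore $*F^4/24=c_1c_2c_3c_4=1$.

(3) By linearity, assume that $\beta=u\wedge v=u\cdot v$ with $u\perp v$. Since $i(x)e^F=i(x)F\wedge e^F$, two applications of \eqref{eq:cliff} give
\[
v\cdot e^F=\sigma_Fv\wedge e^F,\qquad
u\cdot v\cdot e^F=\sigma_Fu\wedge\sigma_Fv\wedge e^F-\la u,\sigma_Fv\ra e^F .
\]
Finally, $\la u,\sigma_Fv\ra=F(u^\sharp,v^\sharp)=\la F,\beta\ra$.
\end{proof}

\begin{theorem}\label{thm:pt}
Suppose that $f(F)=0$ and $*F^4/24\ne1$. Then $\pi^4_7(F^2)=0$, the map $P_F=T_F\circ\sigma_F|_{\Lambda^2_7}$ is an automorphism of $\Lambda^2_7$, and
\[
T_F=P_F\circ\pi^2_7\circ\sigma_F^{-1}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:E} (2), we can choose $\lambda\in\{\rho,-\rho\}$ so that $E+\lambda$ is invertible. By Lemma \ref{lem:E} (1), $E\psi=E^t\psi$. Thus
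\[
(E+\lambda)(E-\lambda)\psi=(EE^t-\rho^2)\psi=0,
\]
and so $E\psi=E^t\psi=\lambda\psi$. Lemma \ref{lem:E} (1) now gives $F^2\cdot\psi\in\R\psi$, which means $\pi^4_7(F^2)=0$ by Lemma \ref{lem:spin} (2).

Let $\beta\in\Lambda^2$ and $c=\la F,\beta\ra$. The derivative of $e^F$ in the direction $\sigma_F\beta$ is $\sigma_F\beta\wedge e^F$. By Lemma \ref{lem:E} (3), the derivatives of $E$ and $E^t$ are therefore $(c+\beta)E$ and $E^t(c-\beta)$. Differentiating the first identity of Lemma \ref{lem:E} (1), which holds for all $F$, we obtain
\[
2\,T_F(\sigma_F\beta)\cdot\psi=(c+\beta)E\psi-E^t(c-\beta)\psi=(\lambda+E^t)(\beta\cdot\psi).
\]
Since $\lambda+E^t$ is invertible, \eqref{eq:stab} shows that $\ker(T_F\circ\sigma_F)=\Lambda^2_{21}$. This proves the remaining assertions.
\end{proof}

Let $\mm$ be the orthogonal complement of $\mathfrak{spin}(7)$ in $\End(\R^8)$. For $A\in\End(\R^8)$ set
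\[
A\diamond F=\frac{d}{dt}\Big|_{t=0}(I+tA)^*F=F(A\,\cdot\,,\,\cdot\,)+F(\,\cdot\,,A\,\cdot\,).
\]

\begin{corollary}\label{cor:pt}
Suppose that $f(F)=0$ and $*F^4/24\ne1$.
\begin{enumerate}
\item For $0\ne\xi\in\Lambda^1$, the map $\Lambda^1\to\Lambda^2_7$, $a\mapsto T_F(\xi\wedge a)$, has kernel $\R\xi$ and is onto.
\item If $F\neq0$, the map $\mm\to\Lambda^2_7$, $A\mapsto T_F(A\diamond F)$, is onto.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Lemma \ref{lem:symbol} (1) to $T_F(\xi\wedge a)=P_F\pi^2_7(\sigma_F^{-1}\xi\wedge\sigma_F^{-1}a)$.

(2) Choose a vector $x$ with $\xi=i(x)F\ne0$. For $a\in\Lambda^1$, the endomorphism $A(y)=-a(y)x$ satisfies $A\diamond F=\xi\wedge a$. By (1), the map $A\mapsto T_F(A\diamond F)$ is onto when defined on all of $\End(\R^8)$. It vanishes on $\mathfrak{spin}(7)$, because $f$ vanishes on the $\Sp$-orbit of $F$.
\end{proof}

\section{Deformations of $\Sp$-dDT connections}\label{sec:def}

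From now on $X$ is compact and connected, and $F$ denotes the real curvature of $\n$ whenever a connection $\n$ is given. By Theorem \ref{thm:pt}, the second equation of \eqref{eq:dDT} can be dropped from the definition of $\Mm'_\Psi$. We write $\|\cdot\|_k$ for the norm of the Sobolev space $W^{k,2}$. In dimension $8$, we have $W^{8,2}\subset C^3$, and $W^{7,2}$ is closed under products.

\subsection{The differential complexes}
For an arbitrary $G\in\Om^2$, set
\[
D_G=(\pi^2_7\circ\sigma_G^{-1}\circ d,\ d^*):\Om^1\to\Om^2_7\oplus\Om^0 .
\]
This operator comes from the complex of Reyes Carri\'on \cite{Reyes} for the $\Sp$-structure $\sigma_G\Phi$. It acts between bundles of rank $8$, and its symbol is injective by Lemma \ref{lem:symbol} (1), so it is elliptic. Thus the $D_G:W^{8,2}\to W^{7,2}$ form a continuous family of Fredholm operators parametrized by the vector space $\Om^2$. In particular, $\ind D_G=\ind D_0$. Since $\pi^2_7d\Om^1\subset\Vv$, we have
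\begin{equation}\label{eq:D0}
\ker D_0=\ker D,\qquad \Coker D_0=\Hh^2_7\oplus\Coker D .
\end{equation}

\begin{lemma}\label{lem:cpx}
Let $[\n]\in\Mm'$. Then $f(F+da)$ and $T_F(da)$ lie in $\Vv$ for all $a\in\Om^1$, and
\begin{equation}\label{eq:DF}
\ker D_F\cong H^1(\#_\n),\qquad \Coker D_F\cong\Hh^2_7\oplus H^2(\#_\n)\oplus\R .
\end{equation}
The second isomorphism is induced by $P_F\oplus\mathrm{id}$.
\end{lemma}

\begin{proof}
For $\gamma\in\Hh^2_7$, the forms $F$, $\gamma$ and $*\gamma$ are closed. By Stokes' theorem,
\[
\la f(F+da),\gamma\ra_{L^2}=\int_X(F+da)\wedge*\gamma-\frac16\int_X(F+da)^3\wedge\gamma
\]
is independent of $a$, and it is zero at $a=0$. So $f(F+da)\in\Vv$, and differentiation gives $T_F(da)\in\Vv$.

By Theorem \ref{thm:pt}, $(P_F\oplus\mathrm{id})\circ D_F=(T_F\circ d,d^*)$. Since $\Om^1=d\Om^0\oplus\ker d^*$, the kernel of this operator is isomorphic to $H^1(\#_\n)$, and its image is $T_F(d\Om^1)\oplus d^*\Om^1$. This gives \eqref{eq:DF}.
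\end{proof}

\subsection{The expected dimension of $\Mm'$}

\begin{proposition}\label{prop:dim}
For $[\n]\in\Mm'$ we have
\[
\dim H^1(\#_\n)-\dim H^2(\#_\n)=1+\ind D .
\]
If $\Phi$ is torsion-free, this number is $b^1$.
\end{proposition}

\begin{proof}
The formula follows from \eqref{eq:D0}, \eqref{eq:DF} and $\ind D_F=\ind D_0$.

Let $\Phi$ be torsion-free. By Lemma \ref{lem:symbol} (2), $\ker D$ is the space of harmonic 1-forms. Also $\Coker D\cong\{\gamma\in\Vv\mid d^*\gamma=0\}\oplus\R$. So it suffices to recall why a coclosed $\gamma\in\Om^2_7$ is harmonic.

The structure $\Phi$ induces a spin structure in which $\psi$ is a parallel spinor field. By \eqref{eq:cliff}, the Dirac operator then satisfies $\slashed D(\omega\cdot\psi)=(d\omega+d^*\omega)\cdot\psi$ for every form $\omega$. By Lemma \ref{lem:spin} (1), $\slashed D(\gamma\cdot\psi)=a\cdot\psi$ for some $a\in\Om^1$. Applying $\slashed D$ again gives $(\Delta\gamma)\cdot\psi=(da+d^*a)\cdot\psi$. Pairing with $\gamma\cdot\psi$ and using the same lemma, we get
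\[
\la\Delta\gamma,\gamma\ra_{L^2}=\la da,\gamma\ra_{L^2}=\la a,d^*\gamma\ra_{L^2}=0 .\qedhere
\]
\end{proof}

\subsection{The local structure of $\Mm'$}
Fix $[\n]\in\Mm'$. Let $\Ss$ be the Hilbert space of coclosed 1-forms of class $W^{8,2}$, and let $\Ss_\eps$ be its open ball of radius $\eps$. By Hodge theory, the map $a\mapsto[\n+\ii a]$ identifies $\Bb$ with the space of smooth coclosed 1-forms modulo the lattice of harmonic forms with periods in $2\pi\mathbb Z$. So for small $\eps$ the smooth elements of $\Ss_\eps$ form a chart for an open neighborhood $\Nn_\eps$ of $[\n]$. Any two such charts differ locally by a translation.

Let $f_\Psi$ be the map $f$ defined by a $\Sp$-structure $\Psi$. Then the chart gives a homeomorphism
\begin{equation}\label{eq:model}
\Mm'_\Psi\cap\Nn_\eps\cong
\{a\in\Ss_\eps\mid f_\Psi(F+da)=0,\ *_\Psi(F+da)^4/24\ne1\}.
\end{equation}
Indeed, every $a$ on the right is a $C^3$ solution of the first order system $f_\Psi(F+da)=0$, $d^*a=0$. The linearization of this system at $a$ is elliptic, by Corollary \ref{cor:pt} (1) applied to $\Psi$. By elliptic regularity and the Schauder estimates \cite[Chapter 6]{Morrey}, such solutions are smooth, and the $C^3$ and $C^\infty$ topologies agree on them.

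\begin{theorem}\label{thm:local}
If $H^2(\#_\n)=0$, then $\Mm'$ is a smooth manifold near $[\n]$, with $T_{[\n]}\Mm'=\ker D_F$. Its dimension is $1+\ind D$, which is $b^1$ if $\Phi$ is torsion-free.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cpx}, $a\mapsto f(F+da)$ is a smooth map from $\Ss$ to the $W^{7,2}$ closure of $\Vv$. Its derivative $T_F\circ d$ at $0$ has kernel $\ker D_F$. The image is closed by ellipticity and contains $\Vv$ by assumption, so the derivative is onto. Now apply the implicit function theorem, \eqref{eq:model} and Proposition \ref{prop:dim}.
\end{proof}

\subsection{Varying the $\Sp$-structure}

\begin{theorem}\label{thm:generic}
Let $[\n]\in\Mm'$. There are $\eps>0$ and an open neighborhood $\Uu$ of $\Phi$ with the following properties.
\begin{enumerate}
\item[(a)] If $F\ne0$ on a dense set, then $\Mm'_\Psi\cap\Nn_\eps$ is a finite dimensional smooth manifold, possibly empty, for all $\Psi$ in a dense $G_\delta$ subset of $\Uu$.
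\item[(b)] If $F=0$ and $\Phi$ is torsion-free, then for all $\Psi\in\Uu$ the space $\Mm'_\Psi\cap\Nn_\eps$ is the set of flat classes in $\Nn_\eps$, which is a ball of dimension $b^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Regard $\mm$ as a subbundle of $\End(TX)$, and set $\Psi_A=((I+A)^{-1})^*\Phi$ for small $A\in\Gamma(\mm)$. Since $\mm$ is complementary to the Lie algebra of the stabilizer of $\Phi$, the inverse function theorem in the fibers shows that $A\mapsto\Psi_A$ identifies a $C^0$ neighborhood of $0$ with a $C^0$ neighborhood of $\Phi$ in the space of $\Sp$-structures. Define
\[
\Ff:W^{8,2}(\mm)\times\Ss\to W^{7,2}(\Lambda^2_7T^*X),\qquad
\Ff(A,a)=f\big((I+A)^*(F+da)\big).
\]
This map is polynomial, hence smooth. By naturality, $\Ff(A,a)=(I+A)^*f_{\Psi_A}(F+da)$. The derivative of $\Ff$ at $(0,0)$ is
\[
(A,a)\mapsto T_F(A\diamond F)+T_F(da).
\]

By ellipticity, the $L^2$ orthogonal complement $C$ of $T_F(d\Ss)$ is finite dimensional, consists of smooth forms, and satisfies $W^{7,2}(\Lambda^2_7T^*X)=T_F(d\Ss)\oplus C$. Suppose that $\gamma\in C$ is $L^2$ orthogonal to $T_F(A\diamond F)$ for all $A\in\Gamma(\mm)$. As $A$ can be multiplied by any function, the orthogonality holds pointwise. By Corollary \ref{cor:pt} (2), $\gamma$ vanishes wherever $F\ne0$, so $\gamma=0$. Hence there is a finite dimensional subspace $K\subset\Gamma(\mm)$ such that the derivative of $\Ff$ at $(0,0)$, restricted to $K\oplus\Ss$, is a surjective Fredholm operator.

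The rest is the usual Sard argument. Choose $\eps$ so small that for $\|A\|_8,\|a\|_8<\eps$ the restricted derivative at $(A,a)$ is still surjective and Fredholm, and $*_{\Psi_A}(F+da)^4/24\ne1$. Let $\Uu=\{A\in\Gamma(\mm)\mid\|A\|_8<\eps\}$, viewed as a neighborhood of $\Phi$. Let $\Rr$ be the set of $A\in\Uu$ such that $\partial_a\Ff$ is onto at every zero of $\Ff(A,\cdot)$ in $\Ss_\eps$. For $A\in\Rr$, the space $\Mm'_{\Psi_A}\cap\Nn_\eps$ is a finite dimensional manifold by \eqref{eq:model} and the implicit function theorem.

To see that $\Rr$ is dense, take $A\in\Uu$. The set
\[
\{(B,a)\in K\times\Ss_\eps\mid A+B\in\Uu,\ \Ff(A+B,a)=0\}
\]
is a finite dimensional manifold. A small $B$ is a regular value of its projection to $K$ exactly when $A+B\in\Rr$. By Sard's theorem, there are such $B$ arbitrarily close to $0$.

To see that $\Rr$ is a $G_\delta$ set, recall that for $A\in\Uu$ the zeros of $\Ff(A,\cdot)$ in $\Ss_\eps$ are smooth. So each of them lies in one of the sets
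\[
Q_n=\{a\in\Ss\mid\|a\|_8\le\eps-1/n,\ \|a\|_9\le n\},
\]
which are compact in $\Ss$ by Rellich's theorem. The zeros of $\Ff$ at which $\partial_a\Ff$ is not onto form a closed subset of $\Uu\times Q_n$, whose projection to $\Uu$ is closed by compactness. The union of these projections is $\Uu\setminus\Rr$.

(b) Suppose that $a\in\Ss_\eps$ is smooth and $f_\Psi(da)=0$. Writing $\pi^2_{7,\Psi}$ for the projection defined by $\Psi$, we have
\[
\pi^2_7da=(\pi^2_7-\pi^2_{7,\Psi})da+\frac16\pi^2_{7,\Psi}*_\Psi(da)^3 .
\]
If $\eps$ and $\|\Psi-\Phi\|_{C^0}$ are small, it follows that $|\pi^2_7da|\le|da|/4$ everywhere. Lemma \ref{lem:symbol} (2) then forces $da=0$. Conversely, flat classes belong to $\Mm'_\Psi$ for every $\Psi$. So the right hand side of \eqref{eq:model} is the set of harmonic 1-forms in $\Ss_\eps$.
\end{proof}

\subsection{The orientation of $\Mm'$}
For a Fredholm operator $P$, set $\det P=\Lambda^{\rm top}\ker P\otimes(\Lambda^{\rm top}\Coker P)^*$. For a continuous family of such operators these lines form a line bundle \cite[Section 5.2]{DK}.

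\begin{theorem}\label{thm:ori}
If $H^2(\#_\n)=0$ for all $[\n]\in\Mm'$, then $\Mm'$ is a manifold, and an orientation of $\det D$ induces a canonical orientation of $\Mm'$.
\end{theorem}

\begin{proof}
The lines $\mathcal L_G=\det D_G\otimes\Lambda^{\rm top}\Hh^2_7$ form a real line bundle $\mathcal L$ over $\Om^2$, and $\mathcal L_0=\det D$ by \eqref{eq:D0}. Since $\Om^2$ is a vector space, an orientation of $\det D$ extends uniquely to an orientation of $\mathcal L$.

By Theorem \ref{thm:local}, $\Mm'$ is a manifold with $T_{[\n]}\Mm'=\ker D_F$. By \eqref{eq:DF}, the map $P_F\oplus\mathrm{id}$, which depends continuously on $F$, identifies $\Coker D_F$ with the fixed space $\Hh^2_7\oplus\R$. Therefore $\Lambda^{\rm top}T\Mm'$ is the pullback of $\mathcal L$ under the continuous map $[\n]\mapsto F$, and it inherits the orientation.
\end{proof}

\end{document}
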